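\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Fb}{\mathbb F}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Mc}{\mathcal M}
\newcommand{\I}{\mathrm I}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}

\title[Exact counts with prescribed reduction]{Exact counts of elliptic curves with prescribed reduction over global function fields in characteristics $2$ and $3$}
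\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a global function field of characteristic $2$ or $3$. We determine the exact number of ordinary elliptic curves over $K$ with prescribed reduction data at all places simultaneously. The data record the orders of vanishing of the Hasse invariant and of $j$, the Swan conductor, and the Kodaira type up to the index $m$ in $\I_m$ and $\I_m^*$. Over $\Fb_q(t)$ the answer is a product of local masses, with no error term and no restriction on the height. Over a general $K$ it is a finite sum of such products. This refines Park's exact count by discriminant, and gives exact counts by discriminant and degree of $j$, and by configuration of additive fibers.

The data omit the multiplicities of the poles of $j$, on which the conductor depends. For the conductor we prove an asymptotic formula, of order $B^{5/6}$ with a power saving, over every global function field of any characteristic.
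\end{abstract}

\maketitle

\section{Introduction}

Let $K=\Fb_q(C)$ be the function field of a smooth projective geometrically connected curve of genus $g$, in characteristic $p$. For $K=\Fb_q(t)$ and $p\in\{2,3\}$, Park \cite[Theorem~1.1]{Park} found the exact number of elliptic curves whose minimal discriminant has bounded degree. We refine this enumeration by prescribing the reduction of the curve at all places at once. The refinement holds over every $K$ of characteristic $2$ or $3$ and at every height.

\medskip

For $p>3$, exact counts over $\Fb_q(t)$, including counts with prescribed additive fibers, are due to Bejleri--Park--Satriano \cite{BPS}. Base curves of higher genus are treated in \cite{Phillips,Aytekin}. These works concern weighted projective stacks, and so do not reach elliptic curves in characteristics $2$ and $3$. There the count of \cite{Park} corrects and completes de Jong's weighted count \cite{dJ}. Its leading term is known for every $K$ \cite{Ach}, and the local densities of the Kodaira types are computed in \cite{CS,Yao}.

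\medskip

For a place $v$, write $K_v$, $\Oc_v$ and $\pi_v$ for the completion, its valuation ring and a uniformizer, and put $Q_v=q^{\deg v}$. The Faltings height of $E/K$ is $\height(E)=\frac1{12}\deg\Delta_{\min}(E)$. Suppose that $p\in\{2,3\}$. The Hasse invariant of a Weierstrass equation is $H=a_1$ if $p=2$ and $H=b_2$ if $p=3$, and $j=H^{12/(p-1)}/\Delta$. Thus $E$ is ordinary exactly when $j\neq0$. Its automorphism group is then $\{\pm1\}$, so weighted counts of ordinary curves are half the unweighted ones.

The \emph{class} of a Kodaira type is obtained by merging all $\I_m$ with $m\geq0$ into one class $\I$, and all $\I_m^*$ with $m\geq0$ into one class $\I^*$. The \emph{reduction datum} of an ordinary curve at $v$ is
\[
\rho_v=(e_v,n_v,T_v,\mathrm{Sw}_v).
\]
Here $e_v=v(H)$ for a minimal equation, $n_v=\max(v(j),0)$, $T_v$ is the class of the fiber, and $\mathrm{Sw}_v$ is the Swan conductor. The datum is \emph{trivial} if $e_v=0$. We have
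\[
\sum_ve_v\deg v=(p-1)\height(E),\qquad\sum_vn_v\deg v=\deg j(E).
\]
The datum determines the conductor exponent at every additive place. If $n_v>0$, it also determines $v(\Delta_{\min})$ and, by Ogg's formula, the Kodaira type.

Let $\mu_v(\rho_v)$ be the Haar measure of the set of minimal equations in $\Oc_v^5$ with datum $\rho_v$. Define the \emph{local mass}
\[
m_v(\rho_v)=\frac{Q_v^{10e_v/(p-1)}\,\mu_v(\rho_v)}{1-Q_v^{-1}}.
\]
The trivial datum has mass $1$.

\begin{thm}\label{thm:main}
Let $p\in\{2,3\}$, and let $\rho=(\rho_v)_v$ be a family of reduction data, almost all trivial. Let $\Nc(\rho)$ be the number of $K$-isomorphism classes of ordinary elliptic curves with datum $\rho_v$ at every place $v$. Put $q_\rho=q$ if some $n_v>0$, and $q_\rho=q-1$ otherwise.
\begin{enumerate}[\normalfont(a)]
\item For every $\rho$,
\[
\Nc(\rho)=\frac{2q_\rho}{(p-1)q^g}\sum_{\xi\in X}\prod_vm_v(\rho_v,\xi).
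\]
The finite group $X$ depends only on $K$. It and the local character sums $m_v(\rho_v,\xi)$ are described in Section~\ref{sec:global}.
\item Suppose that $\sum_{T_v=\I}e_v\deg v\geq g$, which always holds for $K=\Fb_q(t)$. Let $N(\rho)$ be the number of $\Lc\in\Pic(C)$ with $\Lc^{p-1}\simeq\Oc(\sum e_vv)$. Then
\[
\Nc(\rho)=2q_\rho\,q^{-g}N(\rho)\prod_vm_v(\rho_v).
\]
\end{enumerate}
\end{thm}

We make two specializations explicit. Put $\kappa=9$ if $p=2$ and $\kappa=4$ if $p=3$, and let
\begin{align*}
(A_0,A_1,A_2,A_3)&=(Qw,\ Q^7wy^6,\ Q^8wy^8,\ Q^9wy^{12})&&\text{if }p=2,\\
(A_0,A_1,A_2)&=(w,\ Q^3wy^3,\ Q^4wy^6)&&\text{if }p=3.
\end{align*}
Define $F(Q;w,y)$ by
\[
\frac{F}{1-w^{p-1}}=\frac1{1-A_0}+\Bigl(1-\frac1Q\Bigr)
\Biggl(\frac{A_0\sum_{n=1}^{6/(p-1)}(Qy)^n}{(1-A_0)(1-A_1)}+\sum_{i=2}^{5-p}\frac{A_i}{(1-A_{i-1})(1-A_i)}\Biggr).
\]
For an additive class $T$, put $R_T(Q;w)=(Q-1)r_T/(1-Q^{\kappa-1}w)$, where $r_T$ is as follows.
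\[
\begin{array}{c|ccccccc}
T&\II&\III&\IV&\I^*&\IV^*&\III^*&\II^*\\\hline
p=2&Q^7w&Q^6w&Q^5w&(Q+1)Q^3w&Q^2w&Qw&w\\
p=3&Q^2w&Qw&w&w(1-Q^3w)/(Q-1)&Q^2w^2&Qw^2&w^2
\end{array}
\]
Finally put $R^0_T=0$ for $T\neq\I^*$, and $R^0_{\I^*}=F(Q;w,0)-1$.

\begin{cor}\label{cor:explicit}
Let $p\in\{2,3\}$, $K=\Fb_q(t)$ and $h\geq0$.
\begin{enumerate}[\normalfont(a)]
\item For $n\geq1$, the number of elliptic curves with $\height(E)=h$ and $\deg j(E)=n$ is the coefficient of $w^{(p-1)h}y^n$ in
\[
2q\prod_vF(Q_v;w^{\deg v},y^{\deg v}).
\]
For $n=0$, the same coefficient with $2(q-1)$ in place of $2q$ counts the curves with constant nonzero $j$.
\item Let $S$ be a finite set of places, with an additive class $T_v$ for each $v\in S$. The number of ordinary curves of height $h$ that have class $T_v$ on $S$ and are semistable elsewhere is the coefficient of $w^{(p-1)h}$ in
\[
2q\,\frac{1-q^{\kappa-1}w}{1-q^{\kappa+1}w}\prod_{v\in S}R_{T_v}(Q_v;w^{\deg v})-2\prod_{v\in S}R^0_{T_v}(Q_v;w^{\deg v}).
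\]
\end{enumerate}
\end{cor}

The curves with $j=0$ have $\deg j=0$, and they are counted by height in \cite[Sections~3--5]{Park}. Together with that count, part~(a) enumerates all elliptic curves by height and degree of $j$. Setting $y=1$ returns Park's formulas; see Section~\ref{sec:lower}.

\medskip

The proof of Theorem~\ref{thm:main} regards ordinary curves as elements of the group $K\times H^1(K,\Zb/2)$, with first coordinate $1/j$. The key point is that the reduction datum is invariant under translation by the integral points of this group. The count then follows from a finite form of Poisson summation. This use of additive harmonic analysis is modelled on Chambert-Loir--Tschinkel \cite{CLT}. Exact local--global principles for abelian $p$-extensions appear in \cite{Gundlach}.

\medskip

Pole orders of $j$ are not invariant under these translations, so Theorem~\ref{thm:main} does not give a count by the conductor $\mathfrak f(E)$. We treat this by a different method, valid for every $p$. Put $H_\Delta=q^{\deg\Delta_{\min}}$ and $H_{\mathfrak f}=q^{\deg\mathfrak f}$. Frobenius pullback preserves the conductor, so we consider \emph{primitive} curves, those with $j\notin K^p$. Let $\Nc^*(h,k)$ be the number of primitive curves of height $h$ with $\deg\mathfrak f=12h-k$. With $x=1/Q$ and $y=u/Q$, put
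\[
P(Q;u)=1-x^2+x(1-x)\Bigl(x(y+y^2)+y^4+y^6+y^7+y^8+(1-x)\frac{y+y^5}{1-y}\Bigr),
\]
and define $\gamma_k\geq0$ by
\[
\sum_{k\geq0}\gamma_ku^k=\frac{2\,|\Pic^0(C)|\,q^{2-2g}}{q-1}\prod_vP(Q_v;u^{\deg v}).
\]
The product converges for $|u|<q$, so $\gamma_k\ll q^{-(1-\varepsilon)k}$.

\begin{thm}\label{thm:conductor}
Let $K$ be any global function field, and let $\varepsilon>0$.
\begin{enumerate}[\normalfont(a)]
\item Uniformly in $h,k\geq0$,
\[
\Nc^*(h,k)\ll q^{10h-k+\varepsilon h},\qquad\Nc^*(h,k)=\gamma_kq^{10h}+O\bigl(q^{(39/4+\varepsilon)h}\bigr).
\]
\item Let $0\leq\theta<6/5$. The number of primitive curves with $H_\Delta^{1-\theta}H_{\mathfrak f}^\theta\leq B$ is
\[
\frac1{1-q^{-10}}\sum_{k\geq0}\gamma_k\,q^{10\lfloor(\log_qB+\theta k)/12\rfloor}+O\bigl(B^{39/(48-\theta)+\varepsilon}\bigr).
\]
The main term has exact order $B^{5/6}$.
\item The formula for $\theta=1$ also counts the $K$-isogeny classes of non-isotrivial elliptic curves with $H_{\mathfrak f}\leq B$.
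\end{enumerate}
\end{thm}

The main term in (b) diverges for $\theta\geq6/5$. Over $\mathbb Q$, the conductor asymptotic was predicted by Watkins \cite{Watkins} and proved for large families in \cite{SSW}. It has recently been deduced in \cite{Qcond} from an announced proof of Vojta's truncated inequality. We use no such input.

Two questions remain open. We do not refine the count of curves with $j=0$ by reduction data, and we do not identify the lower-order terms in Theorem~\ref{thm:conductor}.

\subsection{Outline of the paper}
Section~\ref{sec:local} proves the invariance of reduction data and interprets the local masses. Section~\ref{sec:global} proves Theorem~\ref{thm:main}, and Section~\ref{sec:factors} computes the local factors in Corollary~\ref{cor:explicit}. Section~\ref{sec:tangent} bounds the number of solutions of a polynomial system in terms of its tangent spaces. Section~\ref{sec:fibers} applies this to reducible fibers, and Section~\ref{sec:conductor} proves Theorem~\ref{thm:conductor}. Section~\ref{sec:lower} compares our formulas with those of \cite{Park}.

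\section{Ordinary curves and local masses}\label{sec:local}

In Sections~\ref{sec:local}--\ref{sec:factors} we assume that $p\in\{2,3\}$. For a field $k$ of characteristic $p$, put $\Gc(k)=k\times H^1(k,\Zb/2)$. The second factor is $k/\wp k$ if $p=2$, where $\wp(x)=x^2+x$, and is $k^\times/k^{\times2}$ if $p=3$. To $(\lambda,\alpha)\in\Gc(k)$ attach the curve
\begin{equation}\label{eq:normal}
y^2+xy=x^3+\alpha x^2+\lambda\quad(p=2),\qquad y^2=x^3+\alpha x^2-\alpha^3\lambda\quad(p=3).
\end{equation}
The elements with $\lambda\neq0$ correspond bijectively to the isomorphism classes of ordinary elliptic curves over $k$, with $j=1/\lambda$ \cite[Appendix~A, Propositions~1.1 and~1.2]{Sil1}. A general equation with $H\neq0$ has $\lambda=\Delta/H^{12/(p-1)}$. It has $\alpha=(a_1a_2+a_3)/a_1^3$ if $p=2$, and $\alpha=b_2$ if $p=3$.

For $p=3$ we always complete the square, so that $a_1=a_3=0$ and $H=a_2$. Then
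\begin{equation}\label{eq:disc}
\Delta=a_1^4b_8+a_1^3a_3^3+a_3^4\quad(p=2),\qquad\Delta=a_2^2a_4^2-a_2^3a_6-a_4^3\quad(p=3),
\end{equation}
where $b_8=a_1^2a_6+a_1a_3a_4+a_2a_3^2+a_4^2$. A \emph{translation} $(s,r,t)$ is the substitution $(x,y)\mapsto(x+r,y+sx+t)$.

Fix a place $v$, and drop it from $\Oc_v$, $\pi_v$ and $Q_v$. Let $\Gc_v^0\subset\Gc(K_v)$ be the product of $\Oc$ and the group of unramified classes. Give $\Gc(K_v)$ the Haar measure for which $\Gc_v^0$ has volume one.

\begin{lem}\label{lem:invariance}
Two ordinary curves in the same coset of $\Gc_v^0$ have the same reduction datum.
\end{lem}

\begin{proof}
An unramified twist does not change the datum. It therefore suffices to compare $(\lambda,\alpha)$ with $(\lambda+\mu,\alpha)$ for $\mu\in\Oc$. The invariant $n_v$ is the pole order of $\lambda$, so it is unchanged.

By \eqref{eq:disc}, subtracting $H^{6/(p-1)}\mu$ from $a_6$ turns an integral equation for the first curve into an integral equation for the second, with the same $H$. By symmetry, $e_v$ is unchanged and minimal equations go to minimal equations.

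If $e_v=0$, both curves have class $\I$. Otherwise $a_6$ changes by a multiple of $\pi^6$, unless $p=3$ and $e_v=1$. Tate's algorithm determines the class from the equation modulo $\pi^6$; its tests are recalled in Section~\ref{sec:factors}. In the exceptional case $a_6$ changes by a multiple of $\pi^3$. Only $\I,\II,\III,\IV$ and $\I^*$ can then occur, and the first four are recognized modulo $\pi^3$. So the class is unchanged.

It remains to treat the Swan conductor. If $\lambda\in\Oc$, both curves are twists by $\alpha$ of semistable curves, and both have Swan conductor $2\,\mathrm{Sw}(\alpha)$. Suppose that $|\lambda|>1$. For a prime $\ell\neq p$, the Swan conductor depends only on the Galois set $E[\ell]$ \cite[IV.10]{Sil2}. We show that this set is unchanged, for $\ell=5-p$.

For $p=3$, the points of order two have $x=\alpha\xi$ with $\xi^3+\xi^2=\lambda$. Here $|\xi|>1$, and $\xi+\delta$ is a root for $\lambda+\mu$ if and only if $2\xi\delta+\delta^2+\delta^3=\mu$. This has a unique solution with $|\delta|<1$.

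For $p=2$, the points of order three are $(\xi,\xi\eta)$ with $\xi^4+\xi^3=\lambda$ and $\wp(\eta)=\alpha+\xi^2$. The point given by $(\xi+\delta,\eta+\delta')$ has order three on the second curve if and only if
\[
\xi^2\delta+\xi\delta^2+\delta^3+\delta^4=\mu,\qquad\wp(\delta')=\delta^2.
\]
Again there is a unique solution with $|\delta|,|\delta'|<1$. In both cases uniqueness gives a Galois-equivariant bijection.
\end{proof}

Each element of the discrete group $\overline\Gc_v=\Gc(K_v)/\Gc_v^0$ therefore has a reduction datum. Only the identity has trivial datum. Let $\Lambda_e\subset\Gc(K_v)$ be the image of the integral equations with $v(H)=e$. Up to a null set, it consists of the curves with $e\in e_v+(p-1)\Zb_{\geq0}$.

\begin{lem}\label{lem:mass}
The Haar probability measure on the integral equations with $v(H)=e$ pushes forward to $Q^{-\kappa e}$ times the Haar measure on $\Lambda_e$. Consequently $m_v(\rho_v)$ is the number of elements of $\overline\Gc_v$ with datum $\rho_v$.
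\end{lem}

\begin{proof}
Fix the value of $H$. Two isomorphic nonsingular equations with this value differ by a translation. If both are integral, so is the translation, by the argument of \cite[Proposition~VII.1.3]{Sil1}. Each point of $H^1(K_v,\Zb/2)$ has measure $1/2$.

Let $p=3$. Then $da_4\,da_6=Q^{-3e}\,da_4\,d\lambda$. For each value of $\lambda$ that occurs, $a_4$ runs through a coset of $a_2\Oc$. Hence $\lambda$ has density $Q^{-4e}$. The two square classes of $a_2$ are equally likely, which proves the first claim.

Let $p=2$, and put $\tilde\alpha=(a_1a_2+a_3)/a_1^3\in K_v$. Then
\[
da_2\,da_3\,da_4\,da_6=Q^{-8e}\,d\lambda\,d\tilde\alpha\,da_3\,da_4.
\]
A translation $(s,r,t)$ adds $\wp(s/a_1)$ to $\tilde\alpha$. So over a point of $\Lambda_e$, the element $\tilde\alpha$ runs through a coset of $\wp(\pi^{-e}\Oc)$, which has measure $Q^e/2$. A translation fixing $\tilde\alpha$ has $s\in\{0,a_1\}$, and after composing with inversion we may take $s=0$. It then adds $(a_1r,a_1t+r^2)$ to $(a_3,a_4)$. Thus $(a_3,a_4)$ runs through a set of measure $Q^{-2e}$, and the total density is $Q^{-9e}$.

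The condition $v(H)=e$ has measure $(1-Q^{-1})Q^{-e}$, and $\kappa+1=10/(p-1)$. The second claim follows.
\end{proof}

\section{The global mass formula}\label{sec:global}

Consider the homomorphism
\[
\iota\colon\Gc(K)\longrightarrow\bigoplus_v\overline\Gc_v,
\]
and let $X$ be the character group of its cokernel. We describe the kernel and cokernel on each factor of $\Gc$. Fix a nontrivial character $\psi$ of $\Fb_q$.

On the first factor, the kernel is $\Fb_q$ and the cokernel is $H^1(C,\Oc_C)$. By Serre duality, the characters of the cokernel are indexed by the regular differentials $\omega$. The local component of such a character is $\lambda\mapsto\psi(\operatorname{Tr}\operatorname{Res}_v\lambda\omega)$.

On the second factor, let first $p=3$. The map is $K^\times/K^{\times2}\to\operatorname{Div}(C)/2$. Its cokernel is $\Pic(C)/2$, and both kernel and cokernel have order $2|\Pic(C)[2]|$. A character $\chi$ of the cokernel has local component $\alpha\mapsto\chi(v)^{v(\alpha)}$.

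Now let $p=2$. The kernel is $H^1_{\text{\'et}}(C,\Zb/2)$ and the cokernel is $H^1(C,\Oc_C)/\wp$. By the Artin--Schreier sequence, the kernel is twice as large as the cokernel. A character $\chi$ of the cokernel is in particular a character of $H^1(C,\Oc_C)$. It is therefore given by a regular differential as above.

Thus $X$ is a finite group of pairs $\xi=(\omega,\chi)$, and
\begin{equation}\label{eq:index}
\frac{|\ker\iota|}{|X|}=\frac{2q^{1-g}}{p-1}.
\end{equation}
Define $m_v(\rho_v,\xi)$ to be the sum of $\xi(x)$ over the elements $x\in\overline\Gc_v$ with datum $\rho_v$. By Lemma~\ref{lem:mass}, this sum has $m_v(\rho_v)$ terms.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By orthogonality of characters, an element $x\in\bigoplus_v\overline\Gc_v$ has
\[
\frac{|\ker\iota|}{|X|}\sum_{\xi\in X}\xi(x)
\]
preimages in $\Gc(K)$. Sum this over the finitely many $x$ with data $\rho$ and apply \eqref{eq:index}. The number of $(\lambda,\alpha)\in\Gc(K)$ with data $\rho$ is then
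\[
\frac{2q^{1-g}}{p-1}\sum_{\xi\in X}\prod_vm_v(\rho_v,\xi).
\]
We must discard those with $\lambda=0$. If some $n_v>0$, there are none. If every $n_v=0$, then $\lambda\in\Fb_q$ and the data do not depend on $\lambda$, so we retain the proportion $(q-1)/q$. This proves (a).

For (b), let $v$ be a place with $T_v=\I$ and $e=e_v>0$. We may assume that $\rho_v$ occurs. It is then the datum of good reduction with $v(H)=e$. On the equations with $v(H)=e$, this is the condition that $a_3$ is a unit if $p=2$, or that $a_4$ is a unit if $p=3$. We use Lemma~\ref{lem:mass} to write $m_v(\rho_v,\xi)$ as an integral over these equations.

Varying $a_6$ fixes $\alpha$ and moves $\lambda$ uniformly through a coset of $\pi^{-6e/(p-1)}\Oc_v$. Hence $m_v(\rho_v,\xi)=0$ unless $v(\omega)\geq3e$. If $p=2$ and $\omega=0$, we vary $a_2$ instead. This moves $\tilde\alpha$ through a coset of $\pi^{-2e}\Oc_v$, so the sum vanishes unless the differential defining $\chi$ has order at least $2e$ at $v$.

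A nonzero regular differential has only $2g-2$ zeros. Under the hypothesis of (b), only terms with $\omega=0$ survive, and for $p=2$ also $\chi=1$. For $p=2$ this proves (b), since $N(\rho)=1$. For $p=3$ we have $v(\alpha)\equiv e_v\pmod2$, so the surviving terms add up to
\[
\prod_vm_v(\rho_v)\sum_\chi\chi\Bigl(\sum_ve_vv\Bigr)=2N(\rho)\prod_vm_v(\rho_v).\qedhere
\]
\end{proof}

\section{Local factors in characteristics $3$ and $2$}\label{sec:factors}

Put $x=1/Q$. Fix $H$ with $v(H)=e$, and let the other coefficients be uniformly distributed in $\Oc$. By Lemma~\ref{lem:mass}, multiplying a probability by $Q^{\kappa e}$ gives a number of cosets in $\Lambda_e$. The translations below preserve $H$ and Haar measure. After each one, the coefficients are again uniformly distributed subject to the divisibilities already reached.

\subsection{The order of vanishing of $j$}
Let $p=3$, so that $n_v=\max(6e-v(\Delta),0)$. If $v(a_4)=i<e$, then $v(\Delta)=3i$ by \eqref{eq:disc}. Otherwise, which has probability $x^e$, a translation makes $a_4=0$ and $\Delta=-a_2^3a_6$. Hence
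\[
\sum_{\Lambda_e/\Gc_v^0}y^{n_v}=1+(1-x)\Bigl(\sum_{n=1}^{3e}(Qy)^n+\sum_{i=0}^{e-1}Q^{4e-i}y^{6e-3i}\Bigr).
\]

Let $p=2$, so that $n_v=\max(12e-v(\Delta),0)$. If $v(a_3)=i<e$, then $v(\Delta)=4i$. Otherwise a translation makes $a_3=0$ and $\Delta=a_1^4(a_1^2a_6+a_4^2)$. If now $v(a_4)=i<e$, then $v(\Delta)=4e+2i$. Otherwise a further translation makes $a_4=0$ and $\Delta=a_1^6a_6$. Hence
\[
\sum_{\Lambda_e/\Gc_v^0}y^{n_v}=Q^e+(1-x)\Bigl(Q^e\sum_{n=1}^{6e}(Qy)^n+\sum_{i=0}^{e-1}\bigl(Q^{8e-i}y^{8e-2i}+Q^{9e-i}y^{12e-4i}\bigr)\Bigr).
\]

Multiply by $w^e$ and sum over $e\geq0$. In both cases the geometric series add up to $F/(1-w^{p-1})$. A coset lies in $\Lambda_e$ exactly when $e\in e_v+(p-1)\Zb_{\geq0}$, so
\begin{equation}\label{eq:F}
\sum_{\rho_v}m_v(\rho_v)w^{e_v}y^{n_v}=F(Q;w,y).
\end{equation}

\subsection{The class of the fiber}
Let $e\geq1$, and run Tate's algorithm \cite[IV.9]{Sil2}. The computation is that of \cite{CS,Yao} with $H$ held fixed.

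For $p=3$, the algorithm stops with $\I,\II,\III,\IV$ when, in turn, $v(a_4)=0$, $v(a_6)=1$, $v(a_4)=1$, $v(a_6)=2$. If it passes these tests and $e=1$, the class is $\I^*$. If $e\geq2$, it stops with $\I^*,\IV^*,\III^*,\II^*$ when, in turn, $v(a_4)=2$, $v(a_6)=4$, $v(a_4)=3$, $v(a_6)=5$.

For $p=2$, it stops with $\I,\II,\III,\IV$ when, in turn, $v(a_3)=0$, $v(a_6)=1$, $v(a_4)=1$, $v(a_3)=1$. It then stops with $\I^*$ unless a uniformly distributed monic cubic over the residue field has a triple root, which has probability $x^2$. Finally it stops with $\IV^*,\III^*,\II^*$ when, in turn, $v(a_3)=2$, $v(a_4)=3$, $v(a_6)=5$.

Each test on a valuation stops the algorithm with conditional probability $1-x$. The probabilities of being minimal of each class, divided by $1-x$, are therefore as follows.
\[
\begin{array}{l|cccccccc}
&\I&\II&\III&\IV&\I^*&\IV^*&\III^*&\II^*\\\hline
p=2&1&x&x^2&x^3&x^4+x^5&x^6&x^7&x^8\\
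p=3,\ e=1&1&x&x^2&x^3&x^4/(1-x)&0&0&0\\
p=3,\ e\geq2&1&x&x^2&x^3&x^4&x^5&x^6&x^7
\end{array}
\]
For $e=0$ the class is $\I$. Multiplying by $Q^{\kappa e}w^e$ and summing gives
\begin{equation}\label{eq:R}
\sum_{T_v=T}m_v(\rho_v)w^{e_v}=\frac{1-Q^{\kappa-1}w}{1-Q^\kappa w}\,R_T(Q;w),\qquad\text{with }R_\I=1.
\end{equation}

A nontrivial datum with $n_v=0$ has class $\I^*$. Indeed, by the previous subsection it has a minimal equation with $a_3=a_4=0$ and $v(a_6)\geq6e/(p-1)$, and all other classes fail the tests above.

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
On $\mathbb P^1$ we have $N(\rho)=1$ whenever $\sum e_v\deg v=(p-1)h$. Part (a) follows from Theorem~\ref{thm:main}(b) and \eqref{eq:F}.

For (b), use \eqref{eq:R} and the identity $\prod_v(1-z^{\deg v})=(1-z)(1-qz)$. This gives the first term, in which every family of data has the coefficient $2q$. The families with all $n_v=0$ should have the coefficient $2(q-1)$. They are trivial outside $S$ and have class $\I^*$ on $S$, so \eqref{eq:F} with $y=0$ gives the second term.
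\end{proof}

\section{Solutions with small tangent space}\label{sec:tangent}

In Sections~\ref{sec:tangent}--\ref{sec:conductor} the characteristic is arbitrary. B\'ezout's theorem bounds the number of solutions of a system in $O(N)$ coefficients only up to a factor exponential in $N$. For fixed $q$ this is too weak for our purposes, and we remove that factor. The argument combines the determinant method of Bombieri--Pila \cite{BP} with the harmonic sum behind Demailly's construction of jet differentials \cite{Demailly}. Hasse derivatives serve as auxiliary variables, as they do in \cite{BCPZZ}.

\begin{prop}\label{prop:tangent}
Fix $K$, positive integers $r,c,D$, and $\varepsilon>0$. Let $\mathfrak d$ be an effective divisor of degree at most $N$, let $\mathfrak d_1,\dots,\mathfrak d_r\leq\mathfrak d$, and put $\mathcal B=\prod_iL(\mathfrak d_i)$. Let $f=(f_1,\dots,f_c)$ be polynomials over $\Fb_q$ in $r$ variables, of degree at most $D$. For every $d\geq0$, the number of $x\in\mathcal B$ with
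\[
f(x)=0,\qquad\dim_{\Fb_q}\{u\in\mathcal B:f'(x)u=0\}\leq d
\]
is $O(q^{d+\varepsilon N})$, with a constant depending only on the fixed data.
\end{prop}

We deduce this from the case of rigid solutions over $A=\Fb_q[t]$.

\begin{lem}\label{lem:rigid}
Fix $q,r,c,D$ and $0<\delta\leq1$. Let $f_1,\dots,f_c\in A[X_1,\dots,X_r]$ have degree at most $D$ and coefficients of degree at most $N$. Let $\mathcal B=\{x\in A^r:\deg x_l\leq N_l\}$ with $0\leq N_l\leq N$. Let $\Sigma$ be the set of zeros $x\in\mathcal B$ of $f$ for which $f'(x)$ is injective on $\mathcal B$. Then $|\Sigma|\leq q^{\delta N}$ once $N$ is large in terms of the fixed data.
\end{lem}

\begin{proof}
Suppose that $|\Sigma|>q^{\delta N}$. Put $\Gamma=D+2$, $S=r+r^2+r(r+c)$ and $\eta=\delta/(4r)$. Choose integers $\sigma$, $J$ and $T$ with
\begin{equation}\label{eq:choices}
\eta\delta(\sigma+1)>32\Gamma(\Gamma+1)S,\qquad J=p^\sigma,\qquad T\geq8(S+rJ)/\delta.
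\end{equation}
A further integer $W$, independent of $N$, is chosen in Step~5.

Work in $k_\infty=\Fb_q((1/t))$, with $|x|=q^{\deg x}$ and the maximum norm on vectors. The Hasse derivatives $\partial_j$, defined by $\partial_jt^n=\binom njt^{n-j}$, preserve $A$ and satisfy $|\partial_jx|\leq|x|$. We construct $A$-valued functions on $\Sigma$ and assign weights to them.

\smallskip\noindent\emph{Step 1: adapted coordinates.}
Let $\Phi=(t^{-N_1}X_1,\dots,t^{-N_r}X_r,tf_1,\dots,tf_c)$, and let $x\in\Sigma$. Then $|\Phi(x)|\leq1$. The norm $\|u\|=|\Phi'(x)u|$ satisfies $q^{-N}|u|\leq\|u\|\leq q^{\Gamma N}|u|$, and rigidity says that $\|u\|>1$ for every nonzero $u\in A^r$.

The lattice $A^r$ has an orthogonal basis for this norm, whose norms are the successive minima \cite{Mahler}. Let $M\in\mathrm{GL}_r(A)$ have these vectors as columns. Then $|M|\leq q^{(\Gamma+1)N}$ and $|M^{-1}u|\leq\|u\|$ for all $u\in k_\infty^r$. Extending linear functionals without increasing their norms, we can write $M^{-1}=Z\Phi'(x)$ with $|Z|\leq1$. Let $Z^*$ be the polynomial part of $t^{\Gamma N}Z$.

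The $S$ entries of $x$, $M$ and $Z^*$ are the \emph{base variables}. They have weight $1$ and degree at most $(\Gamma+1)N$. For $1\leq j<J$ put $\alpha_j=M^{-1}\partial_jx\in A^r$, and give its entries the weight $\Gamma(2j-1)$.

The Leibniz rule gives
\[
\partial_j(\Phi(x))=\Phi'(x)\partial_jx+P_j(x,\partial_1x,\dots,\partial_{j-1}x).
\]
The polynomial $P_j$ does not depend on the point $x$. Each of its monomials has at most $D$ factors, whose orders of differentiation are less than $j$ and add up to at most $j$. Its value has norm at most $q^{\Gamma N}$. Therefore
\begin{equation}\label{eq:alpha}
\bigl|\alpha_j+t^{-\Gamma N}Z^*P_j\bigr|=\bigl|Z\,\partial_j(\Phi(x))-(Z-t^{-\Gamma N}Z^*)P_j\bigr|\leq1.
\end{equation}
Substitute $\partial_ix=M\alpha_i$ in $P_j$. The positive orders $i$ in any monomial satisfy $\sum(2i-1)\leq2j-2$. So $Z^*P_j$ has weight at most $1+D+\Gamma(2j-2)$, which is less than the weight of $\alpha_j$.

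\smallskip\noindent\emph{Step 2: digits.}
Put $m=\lceil(N+1)/T\rceil$. For $1\leq l\leq r$ and $0\leq i<T$, let $\zeta_{l,i}$ be the polynomial part of $t^{-im}x_l$. Fix the first $\lceil\eta m\rceil$ digits of each of the corresponding fractional parts. For large $N$, some choice of these digits leaves a subset $\Sigma_1$ with $|\Sigma_1|\geq q^{2\delta N/3}$.

Put $\zeta_{l,i,j}=\partial_j\zeta_{l,i}$ for $0\leq j<J$, with weight $\Gamma(2j+1)$. There are constants $c_{l,i}\in k_\infty$ such that, on $\Sigma_1$,
\begin{equation}\label{eq:zeta}
\bigl|\zeta_{l,i,j}-\partial_j(t^{-im}x_l-c_{l,i})\bigr|\leq q^{-\eta m}.
\end{equation}
The subtracted term is a polynomial in the entries of $x$, $M$ and $\alpha_1,\dots,\alpha_j$, of weight less than $\Gamma(2j+1)$.

\smallskip\noindent\emph{Step 3: many digits are independent.}
The $\nu=rTJ$ functions $\zeta_{l,i,j}$ embed $\Sigma_1$ in $\mathbb A^\nu$ over $\overline{k_\infty}$. Start with $Y=\mathbb A^\nu$. Whenever a polynomial of degree at most $W$ vanishes on $\Sigma_1\cap Y$ but not on $Y$, cut $Y$ by it. Then replace $Y$ by a component for which $|\Sigma_1\cap Y|/\deg Y$ is largest. By B\'ezout's inequality each step loses at most a factor $W$. We reach an irreducible $Y$ such that $\Sigma_2=\Sigma_1\cap Y$ satisfies
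\[
|\Sigma_2|/\deg Y\geq W^{-\nu}|\Sigma_1|\geq q^{\delta N/2},
\]
and such that every polynomial of degree at most $W$ vanishing on $\Sigma_2$ vanishes on $Y$.

For $0\leq s\leq\sigma$, let $Y_s$ be the closure of the projection of $Y$ to the coordinates with $j<p^s$. Put $d_s=\dim Y_s$. Then $\deg Y_s\leq\deg Y$, and $\Sigma_2$ embeds in $Y_s$ because $\zeta_{l,0,0}=x_l$.

Put $\zeta_{l,T}=0$. Each $b=\zeta_{l,i}-t^m\zeta_{l,i+1}$ has degree less than $m$. Write $b=\sum_{a<p^s}t^ab_a$ with $b_a\in\Fb_q[t^{p^s}]$. Each $b_a$ takes at most $q^{\lceil m/p^s\rceil}$ values. The operators $\partial_j$ with $j<p^s$ are $\Fb_q[t^{p^s}]$-linear, so the $b_a$ and the $\partial_jb$ are related by a unitriangular linear map. The $b_a$ therefore form another system of linear coordinates on the ambient space of $Y_s$.

A variety of dimension $d_s$ contains at most $\deg Y_s\cdot\Lambda^{d_s}$ points of a grid of side $\Lambda$. Hence $d_s\lceil m/p^s\rceil\geq\delta N/2$, and for large $N$ we obtain
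\begin{equation}\label{eq:ds}
d_s\geq\delta Tp^s/4.
\end{equation}
Choose a transcendence basis $\mathcal J$ of the function field of $Y$ among the $\zeta_{l,i,j}$, taking them greedily in increasing order of $j$. It contains exactly $d_s$ elements with $j<p^s$. No nonzero polynomial in $\mathcal J$ of degree at most $W$ vanishes on $\Sigma_2$.

\smallskip\noindent\emph{Step 4: determinants.}
Consider the polynomial ring over $k_\infty$ in the base variables, the entries of the $\alpha_j$, and $\mathcal J$. For a variable $y$, let $\omega_y$ be its weight. Put $c_y=(\Gamma+1)N$, $0$ or $-\eta m$ for the three kinds of variables respectively. By \eqref{eq:alpha} and \eqref{eq:zeta}, there is a polynomial $\bar y=y+(\text{terms of lower weight})$ with $|\bar y|\leq q^{c_y}$ on $\Sigma_2$.

Choose a monomial order refining the weight. Let $\mathcal S$ be the set of exponents of the standard monomials for the ideal of $\Sigma_2$. It is finite and closed under decreasing an exponent. Let $\mathcal S_w$ be its part of weight at most $w$. The monomials $y^\mu$ with $\mu\in\mathcal S_w$ are a basis of the functions on $\Sigma_2$ given by polynomials of weight at most $w$.

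Hence their values at some $|\mathcal S_w|$ points of $\Sigma_2$ have nonzero determinant. This determinant lies in $A$, so its absolute value is at least $1$. Replacing each $y^\mu$ by $\bar y^\mu$ is a unitriangular change of basis and does not alter it. Therefore
\begin{equation}\label{eq:det}
\sum_{\mu\in\mathcal S_w}\sum_yc_y\mu_y\geq0\qquad\text{for every }w\geq0.
\end{equation}

\smallskip\noindent\emph{Step 5: averaging.}
For $\tau\geq1$ put $\Xi(\tau)=\sum_{\mu\in\mathcal S}\exp(-\wt(\mu)/\tau)$. Give $\mathcal S$ the probability measure proportional to these terms, and put $\phi_y=\omega_y\mathbb E(\mu_y)/\tau$. Since $\mathcal S$ is closed under decreasing an exponent, $\mathbb P(\mu_y\geq a)\leq\exp(-a\omega_y/\tau)$. Thus $0\leq\phi_y\leq1$. Summing \eqref{eq:det} with the weights $\exp(-w/\tau)$ gives $\sum_yc_y\phi_y/\omega_y\geq0$, and so
\begin{equation}\label{eq:balance}
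\eta m\sum_{y\in\mathcal J}\frac{\phi_y}{\omega_y}\leq(\Gamma+1)NS.
\end{equation}

Let $n=|\mathcal J|\leq\nu$, and take $W=2\Gamma J\nu a$ with $a$ a large integer. The monomials in $\mathcal J$ with all exponents less than $a$ have weight at most $W$, and they are independent on $\Sigma_2$ by Step~3. Hence $\Xi(W)\geq a^n/3$. On the other hand $\Xi(1)\leq2^{S+rJ+\nu}$. If $a$ is large in terms of $\Gamma,J,S,\nu$, it follows that $\Xi(W)>W^{n-1}\Xi(1)$.

Now $d\log\Xi/d\log\tau=\sum_y\phi_y$. So some $\tau\in[1,W]$ has $\sum_y\phi_y\geq n-1$. There are $S+r(J-1)$ variables outside $\mathcal J$, so for this $\tau$
\[
\sum_{y\in\mathcal J}(1-\phi_y)\leq S+rJ.
\]
By \eqref{eq:choices} and \eqref{eq:ds}, the $\phi_y$ with $y\in\mathcal J$ of order $j<p^s$ then add up to at least $\delta Tp^s/8$.Multiply this by $p^{-s}$ and sum over $0\leq s\leq\sigma$. A variable $y$ of order $j$ receives the coefficient $\sum_{p^s>j}p^{-s}\leq2/(j+1)\leq4\Gamma/\omega_y$. Therefore
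\[
\sum_{y\in\mathcal J}\frac{\phi_y}{\omega_y}\geq\frac{(\sigma+1)\delta T}{32\Gamma}.
\]
Since $mT>N$, this contradicts \eqref{eq:balance} and \eqref{eq:choices}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tangent}]
Fix a nonconstant $t\in K$. The direct image of $\Oc(\mathfrak d_i)$ on $\mathbb P^1$ splits into line bundles. Thus $L(\mathfrak d_i)$ is a direct sum of at most $[K:\Fb_q(t)]$ spaces $zA_{\leq n}$, with $z\in L(\mathfrak d_i)$ and $0\leq n\leq N$.

In these coordinates the equations have coefficients in $L(D\mathfrak d)$. Clear their finite poles with an element of $A$ of degree $O(N)$, and expand in a fixed integral basis of $K$ over $A$. We obtain an equivalent system over $A$, with the same tangent spaces and with coefficients of degree $O(N)$. After renaming constants, it has the form in Lemma~\ref{lem:rigid}, with tangent spaces of dimension at most $d\leq r(N+1)$.

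For $\gamma\in A^r$ of degree at most $N+d$, let $\ell_\gamma(x)$ be the part of $\gamma\cdot x$ in degrees $N,\dots,N+d$. If $u\in\mathcal B$ is nonzero and $\gamma$ is random, then $\ell_\gamma(u)$ is uniformly distributed among $q^{d+1}$ values. So some $\ell_\gamma$ is injective on the tangent spaces of at least half of our solutions. Fix the value $\ell$ of $\ell_\gamma(x)$, at the cost of a factor $q^{d+1}$.

This condition can be written as $\gamma\cdot x=\xi+\ell+t^{N+d+1}\xi'$, with two new unknowns $\xi,\xi'$ of degree less than $N$. The remaining solutions are rigid for the enlarged system, and Lemma~\ref{lem:rigid} applies.
\end{proof}

\section{A uniform bound for reducible fibers}\label{sec:fibers}

Consider an equation over $\Oc_v$ with $\Delta\neq0$. Either it is minimal with irreducible fiber, or it belongs to exactly one row $T$ of the following table, in which $l=\lceil m/2\rceil$.
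\[
\begin{array}{l|c|l|l}
T&k(T)&\mathbf n=(n_1,n_2,n_3,n_4,n_6)&\mathbf m=(m_s,m_r,m_t)\\\hline
\I_m,\ m\geq2&m-1&(0,0,l,l,m)&(0,l,l)\\
\III&1&(1,1,1,1,2)&(1,1,1)\\
\IV&2&(1,1,1,2,2)&(1,1,1)\\
\I_m^*,\ m\geq0&m+4&(1,1,m-l+2,l+2,m+3)&(1,l+1,m-l+2)\\
\IV^*&6&(1,2,2,3,4)&(1,2,2)\\
\III^*&7&(1,2,3,3,5)&(1,2,3)\\
\II^*&8&(1,2,3,4,5)&(1,2,3)\\
\text{nonminimal}&9&(1,2,3,4,6)&(1,2,3)
\end{array}
\]
In the minimal rows, $k(T)+1$ is the number of geometric components of the fiber. In every row $k(T)\leq v(\Delta)$. Let $\Mc_T$ be the lattice defined by $v(a_i)\geq n_i$. We use four facts.
\begin{enumerate}[(1)]
\item An integral translation carries any equation of row $T$ into $\Mc_T$. For additive and nonminimal equations this is Tate's algorithm \cite[IV.9]{Sil2}; compare the tables in \cite{CS}. For $\I_m$, lift the node to a critical point of the affine equation by Hensel's lemma, and move it to the origin. Then $a_3=a_4=0$ and $v(a_6)=m$.
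\item Translations $(s,r,t)$ with valuations at least $\mathbf m$ preserve $\Mc_T$, by the formulas of \cite[III.1]{Sil1}.
\item We have $|\mathbf n|-|\mathbf m|\geq k(T)+1$, where $|\cdot|$ is the sum of the entries. Also $n_i\leq n_6\leq2k(T)$.
\item Tate's algorithm recognizes row $T$ modulo $\pi_v^{k(T)+2}$. By \cite[Theorem~1.2]{Yao}, the measure $\mu_v(T)$ of the row is at most $Q_v^{-k(T)-1}$. The same densities show that $P(Q_v;u)$ is the integral of $u^{k(T)}$ over the minimal equations, with $k=0$ for irreducible fibers.
\end{enumerate}

Let $h$ be large. Let $\Lc=\Oc(D)$ with $D$ effective of degree $h$, and put $\Vc=\bigoplus_{i\in\{1,2,3,4,6\}}\Lc^i$. A \emph{pattern} $\Pi$ assigns rows $T_v$ to finitely many places. Its size is $|\Pi|=\sum k(T_v)\deg v$. Each $a\in H^0(\Vc)$ with $\Delta\neq0$ has a pattern $\Pi(a)$, of size at most $12h$.

\begin{prop}\label{prop:uniform}
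The number of $a\in H^0(\Vc)$ defining a primitive curve with $|\Pi(a)|\geq k$ is $O(q^{16h-k+\varepsilon h})$.
\end{prop}

\begin{proof}
It suffices to obtain $O(\varepsilon h)$ in place of $\varepsilon h$. Call a row \emph{movable} if $k(T)\leq1/\varepsilon$. For each movable row, let $R_T$ be the reduced divisor of the places where it occurs. The other places of $\Pi(a)$ are called \emph{fixed}. Their total degree is $d_0\leq12\varepsilon h$.

Fix the restriction of the pattern to the fixed places. Fix also the divisor class of each $R_T$, and an effective divisor $N_T$ in that class. There are $O(q^{O(\varepsilon h)})$ such choices, because the Euler product $\sum_\Pi q^{-2\deg\supp\Pi-\varepsilon|\Pi|}$ converges. These choices determine $|\Pi|$ and the numbers
\[
\|\mathbf n\|=\sum_v|\mathbf n(T_v)|\deg v,\qquad\|\mathbf m\|=\sum_v|\mathbf m(T_v)|\deg v.
\]

\smallskip\noindent\emph{The polynomial system.}
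Choose a place $v_0$ of degree $25h$. It cannot divide $\Delta$. Let $\mathcal U=\prod_{i=1}^3L(iD+iv_0)$, which is a group of translations $(s,r,t)$. By (3) and Riemann--Roch, $\mathcal U$ surjects onto the translations modulo $\pi_v^{n_6(T_v)}$, simultaneously for all $v\in\supp\Pi$. Consider the five equations
\begin{equation}\label{eq:system}
(\gamma\cdot a)_i=\beta_i\prod_{T\text{ movable}}\nu_T^{\,n_i(T)}.
\end{equation}
The unknowns are $a\in H^0(\Vc)$, $\gamma\in\mathcal U$, $\nu_T\in L(N_T)$, and
\[
\beta_i\in L\Bigl(iD+iv_0-\sum_Tn_i(T)N_T-\sum_{v\text{ fixed}}n_i(T_v)v\Bigr).
\]
By (1) and (2), each $a$ being counted extends to at least $|\mathcal U|q^{-\|\mathbf m\|}$ solutions with $\operatorname{div}\nu_T=R_T-N_T$.

We claim that the tangent space at each such solution has dimension at most
\begin{equation}\label{eq:dim}
16h+\dim\mathcal U+\deg\supp\Pi-\|\mathbf n\|+O(1).
\end{equation}
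Granting this, Proposition~\ref{prop:tangent} bounds the number of $a$ by
\[
O\bigl(q^{16h+\deg\supp\Pi-\|\mathbf n\|+\|\mathbf m\|+\varepsilon h}\bigr).
\]
By (3) this is $O(q^{16h-|\Pi|+\varepsilon h})$, as required.

\smallskip\noindent\emph{The tangent space.}
Put $a'=\gamma\cdot a$, and let $\gamma_*$ be the linear part of the affine map $a\mapsto\gamma\cdot a$. For $v\in\supp\Pi$, trivialize $\Lc$ at $v$ and put $\partial=d/d\pi_v$. Let $\mathfrak u_v\subset\Vc_v$ be the image of $\Oc_v^3$ under the derivative $\partial_\gamma$ of $\gamma\cdot a$ with respect to $\gamma$.

A tangent vector to \eqref{eq:system} is determined by $(\dot a,\dot\gamma,\dot\nu)$. This triple lies in the kernel of the linear map
\[
\Psi(\dot a,\dot\gamma,\dot\nu)=\gamma_*\dot a+\partial_\gamma(\dot\gamma)-\Bigl(a_i'\sum_Tn_i(T)\frac{\dot\nu_T}{\nu_T}\Bigr)_i\ \in\bigoplus_{v\in\supp\Pi}\Vc_v/\Mc_{T_v}.
\]
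The source has dimension at most $16h+\dim\mathcal U+\sum_T\deg R_T+O(1)$, and the target has dimension $\|\mathbf n\|$. To prove \eqref{eq:dim}, it suffices to show that $\dim\operatorname{coker}\Psi\leq d_0+O(1)$.

The vectors $\dot\gamma$ produce the whole image of $\bigoplus_v\mathfrak u_v$. Next, $a'\in\Mc_{T_v}$ implies that
\[
(n_i(T_v)a_i'/\pi_v)_i\equiv\partial a'\pmod{\Mc_{T_v}}.
\]
The polar parts of $\dot\nu_T/\nu_T\in L(R_T)$ are arbitrary, up to codimension $g$. So the vectors $\dot\nu$ produce the images of the modules $\Oc_v\,\partial a'$ at the movable places, up to bounded codimension. At a fixed place, the image of $\Oc_v\,\partial a'$ has length at most one.

Let $\mathcal K\subset\Vc$ be the subsheaf that equals $\Vc$ away from $\supp\Pi$ and has stalks
\[
\mathcal K_v=\gamma_*^{-1}\bigl(\Mc_{T_v}+\mathfrak u_v+\Oc_v\,\partial a'\bigr)
\]
on $\supp\Pi$. We have shown that $\dim\operatorname{coker}\Psi\leq h^1(\mathcal K)+d_0+O(1)$.

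Let $\mathcal K'\subset\Vc$ be generated locally by the infinitesimal translations of $a$, the Euler vector $(ia_i)_i$, and $\partial a$. A change of trivialization alters $\partial a$ by a multiple of the Euler vector, so $\mathcal K'$ is well defined. Modulo $\mathfrak u_v$, the map $\gamma_*$ sends these three kinds of generators to $0$, to $(ia_i')_i\in\Mc_{T_v}$, and to $\partial a'$. This follows from the group law, from weighted homogeneity, and from the chain rule respectively. Thus $\mathcal K'\subset\mathcal K$.

The automorphism group scheme of an elliptic curve is \'etale \cite[Remark~2.3]{Park}. Hence the three infinitesimal translations and the Euler vector are independent over $K$. The differential of the function $j$ annihilates them. It sends $\partial a$ to $\partial j$, which is nonzero because the curve is primitive.

So $\mathcal K'$ has rank five, and it has a filtration with graded pieces $\Lc\oplus\Lc^2\oplus\Lc^3$, $\Oc_C$ and $T_C$. Since $\mathcal K/\mathcal K'$ is torsion, $h^1(\mathcal K)\leq h^1(\mathcal K')=O(1)$.
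\end{proof}

\section{Proofs of the counting formulas for the conductor}\label{sec:conductor}

For large $h$, the groups $H^1(\Lc^i)$ with $i=1,2,3$ vanish. Local minimal equations can therefore be glued, and every curve with fundamental line bundle $\Lc$ has an everywhere minimal equation in $H^0(\Vc)$. These equations form one orbit under the $(q-1)q^{6h+3-3g}$ global coordinate changes. For a primitive curve the stabilizer has order two. Ogg's formula \cite[IV.11]{Sil2} gives $\deg\mathfrak f=12h-|\Pi(a)|$.

There are finitely many curves of bounded height, so we may assume that $h$ is large. The first bound in Theorem~\ref{thm:conductor}(a) now follows from Proposition~\ref{prop:uniform}.

\begin{lem}\label{lem:thin}
Only $O(q^{(16-1/4+\varepsilon)h})$ nonsingular equations in $H^0(\Vc)$ define a curve that is not primitive, or that has a $K$-isogeny of prime degree $\ell\neq p$.
\end{lem}

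\begin{proof}
A primitive curve with an $\ell$-isogeny gives a nonconstant map $C\to X_0(\ell)$. Hence $\ell$ is bounded in terms of $g$, and we may treat one property at a time. We first show that each property excludes a proportion $\gg1$ of the residue classes modulo $\pi_v^2$, when $Q_v$ is large.

We have $\partial j/\partial a_6=-c_4^3c_6/\Delta^2$. Whenever $c_4c_6\Delta$ is a unit, $dj/d\pi_v$ is therefore a unit for all but one value of $da_6/d\pi_v$ modulo $\pi_v$. These classes exclude $j\in K^p$.

The geometric monodromy group of the $\ell$-torsion is $\mathrm{SL}_2(\Fb_\ell)$ \cite{Igusa}. Each of its cosets in $\mathrm{GL}_2(\Fb_\ell)$ contains a matrix with no eigenvalue in $\Fb_\ell$. By Chebotarev's theorem, a proportion $\gg1$ of the equations over the residue field are nonsingular and have no rational $\ell$-isogeny. These classes exclude an $\ell$-isogeny over $K$.

Now use the $\gg q^{h/4}/h$ places of degree $\lfloor(h-2g)/4\rfloor$. By Riemann--Roch, the residues modulo $\pi_v^2$ at these places are uniform and pairwise independent. By Chebyshev's inequality, the probability of avoiding every excluded class is $O(hq^{-h/4})$.
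\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conductor}]
For a pattern $\Pi$, put $w_\Pi=\prod_{v\in\supp\Pi}w_v$. Here $w_v=u^{k(T_v)\deg v}-1$ for a minimal row, and $w_v=-1$ for the nonminimal row. Let $1_\Pi(a)$ indicate that $a$ lies in the residue classes of row $T_v$ for every $v\in\supp\Pi$. If $\Delta\neq0$, then
\begin{equation}\label{eq:sieve}
\sum_\Pi w_\Pi1_\Pi(a)=\begin{cases}u^{|\Pi(a)|},&a\text{ everywhere minimal},\\0,&\text{otherwise.}\end{cases}
\end{equation}
We estimate power series in $u$ by the sum of the absolute values of their coefficients.

Truncate the left side of \eqref{eq:sieve} to $|\Pi|\leq h/4$, and sum over all $a\in H^0(\Vc)$. By (4), each modulus has degree at most $3h/4$, so Riemann--Roch evaluates the sum exactly as
\[
q^{16h+5-5g}\sum_{|\Pi|\leq h/4}w_\Pi\prod_{v\in\supp\Pi}\mu_v(T_v).
\]
Since $\mu_v(T)\leq Q_v^{-k(T)-1}$, the complete sum converges absolutely even after inserting a factor $q^{(1-\varepsilon)|\Pi|}$. By (4) the displayed expression is therefore
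\[
q^{16h+5-5g}\prod_vP(Q_v;u^{\deg v})+O\bigl(q^{(16-1/4+\varepsilon)h}\bigr).
\]

We compare this with the sum of \eqref{eq:sieve} over primitive equations. By the Schwartz--Zippel lemma, $O(q^{15h})$ equations have $\Delta=0$. Each contributes at most $\sum_{|\Pi|\leq h/4}2^{\#\supp\Pi}\ll q^{(1/4+\varepsilon)h}$.

An equation with $\Delta\neq0$ has $O(h/\log h)$ bad places, so it contributes $O(q^{\varepsilon h})$ to either sum. Its two contributions agree unless it is not primitive or has $|\Pi(a)|>h/4$. By Lemma~\ref{lem:thin} and Proposition~\ref{prop:uniform}, the total discrepancy is within the same error term. Dividing by the orbit size and summing over $\Lc\in\Pic^h(C)$ completes the proof of (a).

For (b), put $b=\log_qB$, $\beta=39/(48-\theta)$ and $\beta'=1-\beta\theta$. Then $\beta'>0$ because $\theta<6/5$. We sum (a) over the pairs with $12h-\theta k\leq b$. If $k\leq h/4$, then $39h/4\leq\beta b$, so the errors add up to $O(B^{\beta+\varepsilon})$.

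If instead $l=k-h/4>0$, then $h,k\ll b+l$ and
\[
10h-k=\beta(12h-\theta k)-\beta'l\leq\beta b-\beta'l.
\]
Both $\Nc^*(h,k)$ and $\gamma_kq^{10h}$ are $O(q^{10h-k+\varepsilon(h+k)})$ for every $\varepsilon>0$. Their sums over this range are therefore $O(B^{\beta+\varepsilon})$. Summing $\gamma_kq^{10h}$ over $h$ gives the stated main term. It has order $B^{5/6}$, since $\gamma_0>0$ and $\sum_k\gamma_kq^{5\theta k/6}$ converges.

For (c), let $E$ be non-isotrivial with $j(E)\in K^p$. Frobenius pullback preserves quadratic twist classes, so $E\simeq E_1^{(p)}$ for some $E_1/K$. Repeating this shows that every non-isotrivial isogeny class contains a primitive curve.

Let $E$ be primitive, with no isogeny of prime degree $\ell\neq p$. Consider an isogeny $E\to E'$ that is not divisible by any integer greater than one. It has $p$-power degree, and its kernel is either connected or \'etale because $E$ is ordinary. A nontrivial \'etale kernel would make the dual isogeny purely inseparable, forcing $j(E)\in K^p$. So $E'$ is an iterated Frobenius pullback of $E$, and $E$ is the only primitive curve in its class.

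The conductor is an isogeny invariant. Hence the two counts differ by at most the number of primitive curves with $H_{\mathfrak f}\leq B$ that have an isogeny of prime degree $\ell\neq p$. This number is $O(B^{39/47+\varepsilon})$, by Lemma~\ref{lem:thin} for $k\leq h/4$ and by (a) for $k>h/4$.
\end{proof}

\section{Specializations and the lower-order terms}\label{sec:lower}

Let $p\in\{2,3\}$ and $K=\Fb_q(t)$.

\subsection{The count by discriminant}
We have
\[
F(Q;w,1)=\frac{1-w^{p-1}}{1-Q^\kappa w},\qquad F(Q;w,0)=\frac{1-w^{p-1}}{1-A_0}.
\]
By Corollary~\ref{cor:explicit}(a), for $M\geq1$ the number of ordinary curves of height at most $M$ is $2(O_M-qO_{M-1})$, where
\[
O_d=\frac{(q^{d+1}-1)(q^{9d+1}-q^d)}{q-1}\quad(p=2),\qquad O_d=\frac{(q^{2d+1}-1)(q^{8d+1}-1)}{q-1}\quad(p=3).
\]
In \cite[Sections~3--4]{Park}, the equations of degree $d$ with $j=0$ have weighted count $q^{6d}(q^{3d+1}-1)/(q-1)$ for $p=2$ and $q^{4d}(q^{4d+1}-1)/(q-1)$ for $p=3$. Adding these to $O_d$ gives
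\[
\frac{q^{10d+2}-q^{6d}-q^{2d+1}+q^d}{q-1}\quad(p=2),\qquad\frac{q^{10d+2}-q^{4d}-q^{2d+1}+1}{q-1}\quad(p=3).
\]
These are the numbers $R_d(q)$ of \cite[Section~2]{Park}. Together with the extra automorphisms at $j=0$ counted there, they give \cite[Theorem~1.1]{Park}. In our derivation, the term $-2B^{1/6}$ of that theorem comes from discarding the subgroup $\lambda=0$.

\subsection{Prescribed additive fibers}
The refined counts have lower-order terms that are absent from the total. For example, let $p=2$, and require fibers of type $\II$ at two given rational places and semistable reduction elsewhere. By Corollary~\ref{cor:explicit}(b), the number of such ordinary curves of height $h\geq1$ is
\[
\frac{2q^7(q-1)}{q+1}\bigl(q^{10(h-1)}-q^{8(h-1)}\bigr).
\]
The second term has order $B^{2/3}$, where $B=q^{12h}$.

\subsection{Mixed heights}
When the stable and unstable parts of the height are weighted differently, even the exponent of growth can depend on the characteristic.

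\begin{cor}
Let $a,b>0$. The number of ordinary curves with
\[
a(\deg\Delta_{\min}-\deg j)+b\deg j\leq\log_qB
\]
is $B^{\sigma+o(1)}$. For $p=2$,
\[
\sigma=\max\Bigl\{\frac1{6a},\ \frac4{3(a+b)},\ \frac9{4a+8b},\ \frac5{6b}\Bigr\},
\]
and for $p=3$ the third entry is omitted.
\end{cor}

\begin{proof}
Substitute $w=q^{-12as/(p-1)}$ and $y=q^{(a-b)s}$ in Corollary~\ref{cor:explicit}(a). The entries of the maximum are the values of $s$ at which the monomials $A_i$ at a place $v$ equal $Q_v^{-1}$. Each term $A_0(Qy)^n$ in $F$ lies between $A_0$ and $A_1$ in size. So the Euler product converges for $s>\sigma$, which gives the upper bound.

For the lower bound, let $A_i=Q^cwy^n$ correspond to the largest entry. By \eqref{eq:F}, the data with $e_v=1$ and $n_v=n$ have total mass at least $(1-Q_v^{-1})Q_v^c$. Prescribe them along a reduced divisor of degree $d$ divisible by $p-1$, and sum over all such divisors. Theorem~\ref{thm:main} gives $q^{(c+1-o(1))d}$ curves, each of mixed height $q^{(c+1)d/\sigma}$.
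\end{proof}

\end{document}
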